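\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}
\newcommand{\Yeq}{Y_{\rm eq}}
\newcommand{\Yinf}{Y_\chi^\infty}
\newcommand{\Yobs}{Y_{\rm obs}}
\newcommand{\Ylate}{Y_{\rm late}}
\newcommand{\gev}{\,{\rm GeV}}

\begin{document}

\title{The Minimal Dark Matter Freeze-in Yield in Fast-Expanding Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fast expansion before Big Bang nucleosynthesis is believed to suppress dark matter freeze-in by up to ten orders of magnitude, and to shorten the required decay length of the parent particle by the same factor. This conclusion takes the parent to be in equilibrium at all times. We show that it fails when the parent is the lightest bath particle odd under the symmetry that stabilizes the dark matter, because the same expansion leaves many parents to decay late. We derive upper and lower bounds on the full yield for an arbitrary adiabatic history, and its closed form during fast expansion. We then minimize the yield over all histories with equation of state $w(t)\le(1+n)/3$, with the sharp leading coefficient. For $s$-wave parent annihilation the minimum scales with the decay width as $\Gamma^{(n+4)/(n+10)}$ if $n>2$, and as $\Gamma^{1/2}$ up to logarithms if $n\le2$. This gives history-independent limits on the decay length. For a 1~TeV parent with $\langle\sigma v\rangle\le10^{-8}\gev^{-2}$ and 10~GeV dark matter, the decay length exceeds 6~m whenever $w\le1$. It exceeds 40~cm whenever $n\le4$, where the equilibrium calculation allows $31\,\mu$m.
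\end{abstract}

\maketitle

\section{Introduction}

Freeze-in ties the dark matter (DM) abundance to a lifetime that colliders can measure~\cite{Hall}. A bath particle $B$ decays with a tiny width $\Gamma$ into the DM particle $\chi$, and the yield is proportional to $\Gamma/H$ at temperatures near the mass of $B$. In a radiation-dominated universe, DM at the GeV scale or above requires a decay length far larger than any detector.

The expansion rate at those temperatures has not been measured. D'Eramo, Fernandez and Profumo~\cite{DFP} studied a universe dominated above a temperature $T_r$ by a fluid with $\rho_\phi\propto a^{-(4+n)}$, $n>0$. They found that freeze-in is always suppressed, by as much as $10^{10}$, so that decay lengths down to $10^{-3}$~cm become viable. Their result has since been refined with improved rates~\cite{Biondini}, used to motivate LHC searches~\cite{Das,Ghosh}, and extended to the DM momentum distribution~\cite{Seasons}. Refs.~\cite{DFP,Das,Ghosh,Seasons} all give $B$ its equilibrium abundance at every time.

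This approximation needs care in the case relevant to colliders. If $B$ is long-lived because each of its decays must produce a $\chi$, only pair annihilation keeps it in equilibrium, and each $B$ that fails to annihilate becomes a DM particle. A faster expansion lowers the number of early decays and raises the number of survivors. The subject of this paper is the balance between the two effects. We obtain three results.
\begin{enumerate}
\item \textbf{The complete yield.} We bound the solution of the coupled Boltzmann equations from both sides for an arbitrary adiabatic history. For fast expansion the bounds meet at leading order and give \Eq{eq:yield}. Its first term is the result of Ref.~\cite{DFP}. Its second term grows with the expansion rate.
\item \textbf{The largest possible suppression.} We minimize the yield over all histories with $w(t)\le(1+n)/3$, with no assumption on the time dependence of $w$. The minimum is \Eq{eq:min}. At the optimum, at least half of the DM comes from decays out of equilibrium.
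\item \textbf{A minimal decay length.} We derive the limits in Eqs.~\eqref{eq:lim1} and \eqref{eq:lim2}, which hold for all these histories and involve no asymptotic expansion. Table~\ref{tab:intro} compares them with the benchmarks of Ref.~\cite{DFP}.
\end{enumerate}

\begin{table}[h]
\begin{tabular}{c||c|c||c|c}
 & \multicolumn{2}{c||}{Ref.~\cite{DFP}, $T_r=20$~MeV} & \multicolumn{2}{c}{any history with $w\le(1+n)/3$}\\
$n$ & $\lambda_d$ & $c\tau_B$ & $\lambda_d$ & $c\tau_B$\\ \hline\hline
2 & $2.6\times10^{-9}$ & 73~cm & $<9.0\times10^{-10}$ & $>6.1$~m\\
3 & $3.3\times10^{-8}$ & 4.6~mm & $<2.0\times10^{-9}$ & $>1.2$~m\\
4 & $4.0\times10^{-7}$ & $31\,\mu$m & $<3.5\times10^{-9}$ & $>40$~cm
\end{tabular}
\caption{Couplings and decay lengths that give the observed abundance with an equilibrium parent (left), and the limits from DM overproduction derived here (right). The parent has mass $m=1$~TeV, $g_B=2$ states and width $\Gamma=\lambda_d^2m/8\pi$, and $m_\chi=10$~GeV. The limits assume $\langle\sigma v\rangle\le\sigma_0=10^{-8}\gev^{-2}$ for $T\le m/15$. Those on $c\tau_B$ scale as $1/\sigma_0$.}
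\label{tab:intro}
\end{table}

Several ingredients of our analysis are known. DM production from a frozen-out parent is the superWIMP mechanism~\cite{Covi,Feng}. Its interplay with freeze-in was studied for standard cosmology in Refs.~\cite{Hall,Garny,Decant} and for low reheating temperatures in Ref.~\cite{Goudelis}. For early matter domination, Ref.~\cite{Co} found it typically negligible where displaced signals arise. That a faster expansion increases a superWIMP abundance was noted in Ref.~\cite{Okada}. The prolonged, or ``relentless'', annihilation of a stable relic for $n\ge2$ is described in Ref.~\cite{Relentless}; see also Ref.~\cite{Redmond} for kination. A parent that annihilates until it decays leaves a lifetime-dependent yield, as Ref.~\cite{Binder} showed for bound-state effects in standard cosmology. The reduction of annihilation plus decay to a Bernoulli equation appears in Ref.~\cite{Kobakhidze}. To our knowledge, the three results listed above are new.

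In Sec.~\ref{sec:BE} we set up the Boltzmann equations and state the general bounds. We treat decays in Sec.~\ref{sec:decays} and scattering in Sec.~\ref{sec:scattering}, and conclude in Sec.~\ref{sec:concl}. The proofs are in the Appendices. All numbers come from substitution into closed formulas.

\section{Boltzmann Equations for Freeze-In}
\label{sec:BE}

Let $B$ and $\chi$ be odd under a $\mathbb{Z}_2$ symmetry, with $B$ the lightest odd particle in the bath. It has mass $m$, $g_B$ internal states and total width $\Gamma=1/\tau_B$, and each decay produces one $\chi$. The comoving densities $Y=n/s$ obey
\begin{equation}
\frac{dY_B}{dt}=-W\,(Y_B^2-\Yeq^2)-\gamma\,Y_B\ ,\qquad
\frac{dY_\chi}{dt}=\gamma\,Y_B\ .
\label{eq:BE}
\end{equation}
Here $W=s\langle\sigma v\rangle$ describes the annihilation of parents into the bath. With $x=m/T$,
\begin{equation}
\gamma=\Gamma\kappa(x)\ ,\qquad \kappa=\frac{K_1[x]}{K_2[x]}\ ,\qquad
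\Yeq=y_0\,x^2K_2[x]\ ,\qquad y_0=\frac{45\,g_B}{4\pi^4g_*}\ .
\end{equation}
The time dilation factor $\kappa$ increases from 0 to 1, and $d\Yeq/dx=-y_0x^2K_1<0$. The initial conditions are $Y_\chi=0$ and $Y_B=Y_0\equiv\Yeq(0)$. We write $\Yinf$ for the final DM yield.

Our results are statements about \Eq{eq:BE}. Like the analytical treatment of Ref.~\cite{DFP}, it assumes entropy conservation, constant $g_*$, Maxwell--Boltzmann statistics, an initially thermal parent in kinetic equilibrium, and negligible inverse decays. We drop only the assumption $Y_B=\Yeq$.

We parameterize the annihilation rate by
\begin{equation}
W=W_0\,\omega(x)\ ,\qquad W_0=s(m)\,\sigma_0\ ,\qquad \lim_{x\to\infty}x^q\omega(x)=1\ ,\qquad q=3-k>0\ ,
\end{equation}
so that $\langle\sigma v\rangle\simeq\sigma_0x^k$ at low temperature. Plain $s$-wave annihilation has $k=0$, and Coulomb-enhanced annihilation has $k=1/2$. The function $\omega$ is continuous, positive and non-increasing. We take $\omega=O(1/x)$ at small $x$, as for $\langle\sigma v\rangle\propto T^{-2}$.

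\subsection{The cosmological background}

Since $x\propto a$, a history is a continuous function $H(x)>0$, with $dt=dx/(xH)$. We require $1/H=O(x^2)$ at small $x$, which holds whenever $H$ is at least its radiation-dominated value $H_{\rm rad}$. We also require $t\to\infty$ as $x\to\infty$. The family of Ref.~\cite{DFP} is
\begin{equation}
H=H_m\,x^{-p}\sqrt{1+(x/x_r)^n}\ ,\qquad p=2+\frac n2\ ,\qquad x_r=\frac{m}{T_r}\ ,\qquad H_m=H_{\rm rad}(m)\,x_r^{n/2}\ .
\label{eq:family}
\end{equation}
We also consider the much larger class
\begin{equation}
\mathcal H_n=\{\,H:\ x^pH(x)\ \text{is non-decreasing}\,\}\ .
\end{equation}
The Friedmann equations give $d\ln H/d\ln a=-3(1+w)/2$. Hence $\mathcal H_n$ consists of the histories whose total equation of state obeys $w(t)\le(1+n)/3$. In particular, $\mathcal H_2$ contains every adiabatic history that satisfies the dominant energy condition.

Three dimensionless numbers control the problem,
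\begin{equation}
u=\frac{\Gamma}{H_m}\ ,\qquad \epsilon=\frac{\Gamma}{W_0}\ ,\qquad \beta=\frac qp\ .
\end{equation}
The parameter $\epsilon$ depends on particle physics alone, while a faster expansion lowers $u$. The parent leaves equilibrium near $x_f$ and decays near $x_d$, which we define as
\begin{equation}
x_f=\ln(u/\epsilon)\ ,\qquad x_d=(p/u)^{1/p}\ .
\end{equation}

\subsection{Early vs.\ late production}

A rough estimate shows what to expect. For $\beta<1$, annihilation holds the parent near $Y_B\sim H/W$ long after it leaves equilibrium~\cite{Relentless}. The DM produced in one Hubble time is then $\Gamma Y_B/H\sim\epsilon\,x^q$. This grows until the parents disappear at $x_d$, and it can far exceed the production at $T\sim m$.

To make this precise, let $D(t)=\int_0^t\gamma\,dt'$, and let $Y_{\rm FI}=\int_0^\infty\gamma\Yeq\,dt$ be the conventional freeze-in yield. For a time $t_j=t(x_j)$ define
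\begin{equation}
\Phi(x_j,y,\Gamma')=\int_0^\infty\frac{\Gamma' e^{-\Gamma'\theta}\,d\theta}{1/y+\int_0^\theta W(t_j+\theta')\,e^{-\Gamma'\theta'}d\theta'}\ .
\label{eq:Phi}
\end{equation}
This is the DM yield from a parent abundance $y$ that, from $t_j$ on, annihilates and decays at the rate $\Gamma'$ without being replenished. We prove in App.~\ref{app:bounds} that for every history and all $x_1,x_2>0$,
\begin{align}
\Yinf&\ \ge\ \int_0^{x_1}\big(1-e^{-D}\big)\,|d\Yeq|+\Phi(x_1,Y_1,\kappa_1\Gamma)\ ,
\label{eq:lower}\\
\Yinf&\ \le\ \Big(\sqrt{Y_{\rm FI}}+\sqrt R\Big)^2+\Phi(x_2,Y_0,\Gamma)+\int_{t_2}^\infty W\Yeq^2\,dt\ .
\label{eq:upper}
\end{align}
Here $Y_1=\Yeq(x_1)$, $\kappa_1=\kappa(x_1)$ and $R=\int_0^{x_2}(\gamma/W)\,d\ln D$. No sudden freeze-out approximation is involved.

\section{Freeze-In from Decays}
\label{sec:decays}

\subsection{Number Density Evolution}

Consider first the family in \Eq{eq:family}, with a parent that decays before radiation takes over. We fix $n$, $y_0$ and $\omega$, and take the limit
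\begin{equation}
\epsilon\to0\ ,\qquad \epsilon^{1-\delta}\le u\le\epsilon^{\delta}\ ,\qquad x_d/x_r\to0\ ,
\label{eq:limit}
\end{equation}
for some fixed $\delta>0$. The middle condition expresses the hierarchy $\Gamma\ll H_m\ll W_0$ that defines freeze-in from a bath particle. In this limit the two bounds agree (App.~\ref{app:asym}), and
\begin{equation}
\boxed{\ \Yinf=[1+o(1)]\,\big(A\,u+\Ylate\big)\ }
\label{eq:yield}
\end{equation}
with
\begin{equation}
A=y_0\int_0^\infty x^{p+1}K_1[x]\,dx=2^p\,y_0\,\varGamma\!\left[\frac{p+1}2\right]\varGamma\!\left[\frac{p+3}2\right]
\end{equation}
and
\begin{equation}
\Ylate=\begin{cases}
C(\beta)\,\epsilon\,(p/u)^\beta & \beta<1\ ,\\[2pt]
(\epsilon/u)\big/\ln(x_d/x_f) & \beta=1\ ,\\[2pt]
(q-p)\,(\epsilon/u)\,x_f^{\,q-p} & \beta>1\ .
\end{cases}
\label{eq:late}
\end{equation}
Here $\varGamma[\,\cdot\,]$ is Euler's function. For $k=0$ the three lines correspond to $n>2$, $n=2$ and $n<2$. The constant in the first line is
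\begin{equation}
C(\beta)=\int_0^\infty\frac{e^{-z}\,dz}{\int_0^z e^{-v}v^{-\beta}\,dv}\ ,\qquad
\frac{2^{1-\beta}}{\varGamma[1-\beta]}\le C(\beta)\le(1-\beta)(2-\beta)^\beta\,\varGamma[\beta]\ .
\label{eq:C}
\end{equation}
For example, $0.327<C<0.363$ for $n=4$ and $k=0$.

The term $Au$ is the analytical result of Ref.~\cite{DFP}. The comoving density reaches this value at $x$ of a few, and then rises again until $x\sim x_d$. For $k=0$, $n>2$ and a fixed cosmology, the second rise scales as
\begin{equation}
\Ylate\propto\Gamma^{(n-2)/(n+4)}\big/\sigma_0\ .
\end{equation}
For kination it depends on $\Gamma$ only logarithmically. Lowering the coupling therefore does little to remove it.

\subsection{Relic Density Suppression}

The two terms of \Eq{eq:yield} vary in opposite directions with $u$, so their sum has a minimum. Our main result is that no history in $\mathcal H_n$ goes below it. Define $b=\min(\beta,1)$ and
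\begin{equation}
Q=\begin{cases}
C(\beta)\,p^\beta\,\epsilon & \beta<1\ ,\\[2pt]
2p\,\epsilon/\ln(1/\epsilon) & \beta=1\ ,\\[2pt]
(q-p)\,\epsilon\,\big[\tfrac12\ln(1/\epsilon)\big]^{q-p} & \beta>1\ ,
\end{cases}
\qquad\qquad u_*=\left(\frac{bQ}{A}\right)^{1/(1+b)} .
\end{equation}
We prove in App.~\ref{app:opt} that, as $\epsilon\to0$ at fixed $n$, $y_0$ and $\omega$,
\begin{equation}
\boxed{\ \inf_{H\in\mathcal H_n}\Yinf=[1+o(1)]\,Y_{\min}\ ,\qquad Y_{\min}=\frac{1+b}{b}\,A\,u_*\ .\ }
\label{eq:min}
\end{equation}
A physical history must also obey $H\ge H_{\rm rad}$. This cannot lower the minimum. It does not raise it either if $H_{\rm rad}(x_d)/\Gamma\to0$ at $u=u_*$, because the history in \Eq{eq:family} with $u=u_*$ then attains $Y_{\min}$. This is the regime of collider interest: at the limits in Table~\ref{tab:intro}, radiation carries less than $1\%$ of the energy at $x_d$. For much longer lifetimes $Y_{\min}$ is only a lower bound.

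For $s$-wave annihilation the result reads
\begin{equation}
Y_{\min}=8\sqrt{\frac{6\,y_0\,\epsilon}{\ln(1/\epsilon)}}\quad(n=2)\ ,\qquad\qquad
Y_{\min}\propto\epsilon^{(n+4)/(n+10)}\quad(n>2)\ .
\end{equation}
Neither $T_r$ nor the Planck mass appears. The equilibrium calculation is accurate only for $u\gg u_*$. At $u=u_*$ late decays supply a fraction $1/(1+b)\ge1/2$ of the DM, and for smaller $u$ a faster expansion produces more DM.

For applications we need a bound that holds at finite $\epsilon$. Choose any $x_1$, and suppose that
\begin{equation}
\langle\sigma v\rangle\le\sigma_0\,x^k\qquad\text{for }x\ge x_1\ .
\label{eq:sigmax}
\end{equation}
For a general history we set $u=\Gamma/[x_1^pH(x_1)]$. We also define
\begin{equation}
\xi(x)=\int_0^x\kappa(x')\,x'^{\,p-1}dx'\le\frac{x^p}{p}\ ,\qquad \xi_1=\xi(x_1)\ ,\qquad A_1=\int_0^{x_1}\xi\,|d\Yeq|\ .
\end{equation}
Integration by parts shows that $A_1\to A$ for large $x_1$. Every history in $\mathcal H_n$ then obeys (App.~\ref{app:opt})
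\begin{equation}
\Yinf\ \ge\ \frac{A_1u}{1+u\,\xi_1}+\left[\frac1{Y_1}+\frac{J(u)}{\epsilon}\right]^{-1},\qquad
J(u)=\int_0^\infty\frac{e^{-2\kappa_1z}\,dz}{(x_1^p+pz/u)^\beta}\ ,
\label{eq:master}
\end{equation}
where
\begin{equation}
J\le\frac{\varGamma[1-\beta]}{(2\kappa_1)^{1-\beta}}\left(\frac up\right)^{\beta}\quad(\beta<1)\ ,\qquad\qquad
J\le\frac up\,\ln\!\left(1+\frac{p}{2\kappa_1x_1^p\,u}\right)\quad(\beta=1)\ .
\label{eq:J}
\end{equation}
For $k\ge0$ this bound survives the decrease of $g_{*s}$ at later times.\footnote{For $x>x_1$, read $x$ as the scale factor. Then $s\propto x^{-3}$ exactly, $\kappa\ge\kappa_1$, and $m/T\le x$, so $W\le W_0x^{-q}$ still holds. The proof uses nothing else about the plasma after $x_1$.}

Table~\ref{tab:yield} applies it to the benchmarks of Ref.~\cite{DFP}. The observed yield is $\Yobs=0.44\,{\rm eV}/m_\chi=4.4\times10^{-11}$. We take $g_*=106.75$, so that $y_0=2.16\times10^{-3}$ and $A=0.0346$, $0.0707$, $0.153$ for $n=2,3,4$. Our reference cross section is $\sigma_0=10^{-8}\gev^{-2}$ with $k=0$, about five times the canonical thermal value, which gives $W_0=468$~GeV. We recover each background from the condition $Au=\Yobs$ at the quoted coupling, and rescale $u\propto\lambda_d^2$ for other couplings.

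\begin{table}[h]
\begin{tabular}{c||c|c||c|c}
 & \multicolumn{2}{c||}{$\lambda_d$ of Ref.~\cite{DFP} (Table~\ref{tab:intro})} & \multicolumn{2}{c}{$\lambda_d=1.22\times10^{-11}$}\\
$n$ & equilibrium parent & \Eq{eq:master} & equilibrium parent & \Eq{eq:master}\\ \hline\hline
2 & 1 & $>2.1$ & $2\times10^{-5}$ & $>1.2$\\
3 & 1 & $>78$ & $1\times10^{-7}$ & $>8.2$\\
4 & 1 & $>3.8\times10^3$ & $9\times10^{-10}$ & $>21$
\end{tabular}
\caption{The ratio $\Yinf/\Yobs$ for $T_r=20$~MeV. We keep only the second term of \Eq{eq:master}, with $x_1=10$, $\kappa_1=0.867$ and $Y_1=4.65\times10^{-6}$.}
\label{tab:yield}
\end{table}

The coupling in the last two columns gives the observed abundance by freeze-in in standard cosmology. For $n=4$, the equilibrium calculation puts the yield nine orders of magnitude below that abundance. The full yield is at least twenty times above it.

\subsection{Displaced Events at Colliders}

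We now require $\Yinf\le\Yobs$ and eliminate the unknown $u$ from \Eq{eq:master}. Choose $x_1$ with $Y_1>\Yobs$, and any $A'$ with $0<A'\le A_1-\Yobs\,\xi_1$. If \Eq{eq:sigmax} holds, every history in $\mathcal H_n$ requires (App.~\ref{app:opt})
\begin{align}
\Gamma&\le\frac{s(m)\,\sigma_0}{1-\Yobs/Y_1}\ \frac{\varGamma[1-\beta]}{(2\kappa_1)^{1-\beta}}\ \frac{\beta^\beta}{(1+\beta)^{1+\beta}}\ \frac{\Yobs^{1+\beta}}{(pA')^{\beta}} &&(\beta<1)\ ,
\label{eq:lim1}\\
\Gamma&\le\frac{s(m)\,\sigma_0}{1-\Yobs/Y_1}\ \frac{(L+1)\,\Yobs^2}{4pA'}\ ,\qquad L=\ln\!\left(1+\frac{pA'}{\kappa_1x_1^p\,\Yobs}\right) &&(\beta=1)\ .
\label{eq:lim2}
\end{align}
A convenient choice is $x_1=15$, for which $\kappa_1=0.908$ and $Y_1=2.51\times10^{-5}\,y_0$. We may then take $A'=0.99\,A$ for $2\le n\le4$ and $\Yobs\le Y_1/10$. With the parameters above we find
\begin{equation}
\Gamma\le3.21\times10^{-17}\gev\ ,\quad 1.53\times10^{-16}\gev\ ,\quad 4.86\times10^{-16}\gev\qquad(n=2,3,4)\ .
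\end{equation}
These are the limits in Table~\ref{tab:intro}. Little is lost in making them explicit: for $n=4$, \Eq{eq:C} shows that the limit is within $15\%$ of the width at which $Y_{\min}=\Yobs$. The coupling can exceed its standard value by less than a factor of 290, compared with $3\times10^4$ for the $n=4$ benchmark.

The case $n=2$, $k=0$ needs only the dominant energy condition and entropy conservation as cosmological input. It gives
\begin{equation}
c\tau_B\ge6.1\,{\rm m}\ \left(\frac{m_\chi}{10\gev}\right)^{2}\left(\frac{1\,{\rm TeV}}{m}\right)^{3}\left(\frac{10^{-8}\gev^{-2}}{\sigma_0}\right)\frac{g_B}{2}\ \frac{14.5}{L+1}\left(1-\frac{\Yobs}{Y_1}\right),
\label{eq:DEC}
\end{equation}
with $L\simeq13.5$ at the reference point. A measured lifetime therefore bounds the DM mass from above. For the reference parent, a decay length below 1~mm requires $m_\chi<120$~MeV. The prompt benchmarks of Refs.~\cite{Das,Ghosh} have $m_\chi=12$~keV and are not excluded.

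The cross section must be evaluated in each model. Colored parents can exceed our reference value through Sommerfeld enhancement and bound states~\cite{Binder}, and one should then use a larger $\sigma_0$ or $k$. With $k=0$, the three benchmarks of Table~\ref{tab:intro} need $\sigma_0$ above $8\times10^{-8}$, $2.8\times10^{-6}$ and $1.3\times10^{-4}\gev^{-2}$. The last value is at the level of the $s$-wave unitarity limit~\cite{Griest}. Indeed, $\sigma v=4\pi/(m^2v)$ has the non-relativistic average $4\sqrt{\pi x}/m^2$. With this cross section, \Eq{eq:lim1} at $\beta=5/8$ still requires $c\tau_B>45\,\mu$m.

\section{Freeze-In from Scattering}
\label{sec:scattering}

The coupling that makes $B$ decay also mediates scatterings that produce a single $\chi$. Those with $B$ in the initial state add a non-negative rate to $\gamma$. Those with $B\chi$ in the final state add the same non-negative source to both equations in \eqref{eq:BE}.

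Neither effect lowers the DM yield. By the comparison principle of App.~\ref{app:bounds}, removing the source lowers $Y_B$, and hence $Y_\chi$. Without the source, the sum of the two equations gives
\begin{equation}
Y_\chi(t)=Y_0-Y_B(t)+\int_0^tW\,(\Yeq^2-Y_B^2)\,dt'\ .
\end{equation}
A larger $\gamma$ lowers $Y_B$ at all times, and so raises the right-hand side. All our lower bounds on the yield and on the decay length therefore hold when scatterings are included.

The single-production model of Ref.~\cite{DFP} is an example. It has the scalar interaction $\lambda_{B\chi}B_1B_2B_3\chi$, with $B_{1,2}$ massless, $m_{B_3}=1$~TeV and $m_\chi=10$~GeV. Taking $B=B_3$ to be the odd particle, the same vertex gives the decay $B_3\to B_1B_2\chi$ with
\begin{equation}
\Gamma=\frac{\lambda_{B\chi}^2\,m}{512\pi^3}\ ,
\end{equation}
up to a $0.2\%$ correction from $m_\chi$. For $g_B=1$ and the reference cross section, Eqs.~\eqref{eq:lim1} and \eqref{eq:lim2} give
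\begin{equation}
\lambda_{B\chi}<3.2\times10^{-8}\ ,\quad 6.7\times10^{-8}\ ,\quad 1.2\times10^{-7}\qquad(n=2,3,4)\ .
\end{equation}
The equilibrium calculation gave $5.4\times10^{-8}$, $8.0\times10^{-7}$ and $1.1\times10^{-5}$ at $T_r=20$~MeV.

Pair production, $B_1B_2\to\chi\chi$, need not involve an odd bath particle, and our bounds do not constrain it. The same is true of a parent such as the Higgs boson, which its fast visible decays keep in equilibrium.

\section{Conclusions}
\label{sec:concl}

A fast expansion can suppress DM production from a long-lived thermal parent only up to a point. Beyond that point the surviving parents dominate the yield, and a faster expansion makes more DM. We computed both contributions with controlled errors and found the smallest yield compatible with a given upper limit on the equation of state. The minimum depends on the parent's width and annihilation rate. A single era at the largest allowed $w$ attains it.

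For GeV-scale DM this restricts collider signals far more than the nucleosynthesis limit on $T_r$ does. In the benchmarks considered, the shortest allowed decay length grows by up to four orders of magnitude. A parent observed to violate \Eq{eq:DEC} could not be explained by any adiabatic history obeying the dominant energy condition within the freeze-in regime. It would point to entropy injection~\cite{Co,Calibbi}, a parent that never thermalized, an equation of state $w>1$, or processes that deplete the DM.

\appendix

\section{Bounds on the Yield}
\label{app:bounds}

We use the comparison principle for a scalar equation $\dot Y=F(t,Y)$, with $F$ quadratic in $Y$ and its coefficients locally integrable. If $\dot V\le F(t,V)$ and $V\le Y$ initially, then $Y-V$ obeys a homogeneous linear differential inequality and stays non-negative. We call such a $V$ a subsolution, and define supersolutions by the reversed inequalities. For example, constant functions give $0\le Y_B\le Y_0$.

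\subsection{The problem without a source}

Let $\dot Z=-WZ^2-\gamma Z$ with $Z(t_j)=y$. By comparison, $Z$ increases with $y$ and decreases with $W$ and $\gamma$. Since $Z\to0$ at late times, the number of decays has two expressions,
\begin{equation}
N(y)=\int_{t_j}^\infty\gamma Z\,dt=y-\int_{t_j}^\infty WZ^2\,dt\ .
\end{equation}
The first shows that $N$ decreases with $W$. The second shows that $N$ increases with $\gamma$, and that $y-N(y)$ increases with $y$.

For constant $\gamma=\Gamma'$ the equation for $1/Z$ is linear, and solving it gives $N=\Phi(x_j,y,\Gamma')$. Now $\Gamma'e^{-\Gamma'\theta}d\theta$ in \Eq{eq:Phi} is a probability measure. Jensen's inequality and an exchange of the two integrations give
\begin{equation}
\Phi(x_j,y,\Gamma')\ge\left[\frac1y+\int_0^\infty W(t_j+\theta)\,e^{-2\Gamma'\theta}\,d\theta\right]^{-1}.
\label{eq:Jensen}
\end{equation}

\subsection{Lower bound}

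Let $V=\Yeq e^{-D}$. Since $\Yeq$ decreases and $V\le\Yeq$,
\begin{equation}
\dot V\le-\gamma V\le-W(V^2-\Yeq^2)-\gamma V\ .
\end{equation}
Hence $Y_B\ge V$. Integrating by parts,
\begin{equation}
Y_\chi(t_1)\ge\int_0^{x_1}\Yeq\,d\big(1-e^{-D}\big)=Y_1\big(1-e^{-D_1}\big)+\int_0^{x_1}\big(1-e^{-D}\big)|d\Yeq|\ ,
\label{eq:earlylow}
\end{equation}
with $D_1=D(t_1)$. After $t_1$, the function $Z$ with initial value $Y_1e^{-D_1}$ is a subsolution. The later production is therefore at least
\begin{equation}
N(Y_1e^{-D_1})\ \ge\ N(Y_1)-Y_1\big(1-e^{-D_1}\big)\ \ge\ \Phi(x_1,Y_1,\kappa_1\Gamma)-Y_1\big(1-e^{-D_1}\big)\ .
\end{equation}
The first step uses the monotonicity of $y-N(y)$, and the second uses $\gamma\ge\kappa_1\Gamma$. Adding \Eq{eq:earlylow} proves \Eq{eq:lower}.

\subsection{Upper bound}

Use $D$ as the time variable. Then $dY_B/dD=-\mu\,(Y_B^2-\Yeq^2)-Y_B$, where $\mu=W/\gamma$ is non-increasing. Fix $D$ and $0<\eta<1$, and let $c=\Yeq(\eta D)$. On $\eta D<D'\le D$ define
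\begin{equation}
U(D')=c+\frac{1}{\mu(D)\,(D'-\eta D)}\ .
\end{equation}
It diverges at the left endpoint and satisfies $dU/dD'=-\mu(D)(U-c)^2\ge-\mu(D')\,(U^2-\Yeq^2)$. It is therefore a supersolution, and
\begin{equation}
Y_B(D)\le\Yeq(\eta D)+\frac{1}{(1-\eta)\,D\,\mu(D)}\ .
\end{equation}
Integration over $D$ gives $Y_\chi(t_2)\le Y_{\rm FI}/\eta+R/(1-\eta)$. The minimum over $\eta$ is $(\sqrt{Y_{\rm FI}}+\sqrt R)^2$.

After $t_2$, take $Z(t_2)=Y_0$, and let $\dot S=W\Yeq^2-\gamma S$ with $S(t_2)=0$. Then $S\ge0$ and $Z+S$ is a supersolution. Since $\gamma\le\Gamma$, we have $\int\gamma Z\,dt\le\Phi(x_2,Y_0,\Gamma)$. Integrating the equation for $S$ gives $\int\gamma S\,dt\le\int W\Yeq^2\,dt$. This proves \Eq{eq:upper}.

\section{The Yield During Fast Expansion}
\label{app:asym}

We derive \Eq{eq:yield} in the limit \eqref{eq:limit}, allowing also the pure power law $x_r=\infty$. In this limit $x_f$, $\ln(1/u)$ and $\ln(1/\epsilon)$ are comparable. We choose
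\begin{equation}
x_1=x_f-\sqrt{x_f}+O(1)\ ,\qquad
x_2=\begin{cases}x_f^2&\beta\le1\ ,\\ x_f+\sqrt{x_f}&\beta>1\ .\end{cases}
\label{eq:x12}
\end{equation}
Both grow as powers of $\ln(1/\epsilon)$, whereas $x_d$ grows as a power of $1/\epsilon$.

\subsection{Early terms and remainders}

For $x\le x_2$ we have $D=[1+o(1)]\,u\,\xi(x)\to0$ uniformly. The first term of \Eq{eq:lower} is thus $[1+o(1)]Au$. Moreover $Y_{\rm FI}\le Au$, because $H\ge H_mx^{-p}$.

In the same range, $d\ln D/d\ln x=[1+o(1)]\,\kappa x^p/\xi$. This is bounded, since $\kappa x^p/\xi$ tends to $p+1$ at small $x$ and to $p$ at large $x$. The ratio $\gamma/W=\epsilon\kappa/\omega$ is $O(\epsilon x)$ at small $x$ and $O(\epsilon x^q)$ at large $x$. Hence $R=O(\epsilon x_2^q)$. Since $\Ylate/\epsilon$ grows as a power of $1/\epsilon$, we have $R=o(\Ylate)$. The first term of \Eq{eq:upper} is then at most $Au+o(Au+\Ylate)$.

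Finally, $W_0/H_m=e^{x_f}$ and $\Yeq^2=O(x^3e^{-2x})$ give
\begin{equation}
\int_{t_2}^\infty W\Yeq^2\,dt=O\big(x_2^{\,p-q+2}\,e^{x_f-2x_2}\big)\ .
\end{equation}
For $\beta\le1$ this is smaller than any power of $\epsilon$. For $\beta>1$ it is $\epsilon/u$ times $e^{-2\sqrt{x_f}}$ times a power of $x_f$. In both cases it is $o(\Ylate)$.

\subsection{Late terms}

It remains to show that both functions $\Phi$ equal $[1+o(1)]\Ylate$. We treat $j=1,2$ together, with $\Gamma'/\Gamma\to1$ and $y\ge Y_1$. Set $z=\Gamma'\theta$ and $z_j=(x_j/x_d)^p$. From $d(x^p)/dt=pH_m\sqrt{1+(x/x_r)^n}$ and $\Gamma'\le\Gamma$,
\begin{equation}
x^p\ge x_d^p\,(z_j+z)\ .
\label{eq:xz}
\end{equation}
For bounded $z$ equality holds up to a factor $1+o(1)$, because $x_d/x_r\to0$. The inner integral in \Eq{eq:Phi} is therefore
\begin{equation}
[1+o(1)]\,\frac{h(z)}{\epsilon\,x_d^q}\ ,\qquad h(z)=\int_0^z\frac{e^{-v}\,dv}{(z_j+v)^\beta}\ .
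\end{equation}
This holds uniformly for all $z$. Indeed, by \Eq{eq:xz}, the range $v>M\ge1$ contributes a fraction $O(e^{-M})$ of either integral. We obtain
\begin{equation}
\Phi=[1+o(1)]\,\epsilon\,x_d^q\,I\ ,\qquad I=\int_0^\infty\frac{e^{-z}\,dz}{\nu+h(z)}\ ,\qquad \nu=\frac{\epsilon\,x_d^q}{y}\ .
\end{equation}
Our choice of $x_1$ gives $\epsilon/Y_0\le\nu=O\big(x_d^{\,q-p}e^{-\sqrt{x_f}}\big)$.

Below, $c$ denotes a positive constant. For $z<z_j$ we have $h\ge c\,z\,z_j^{-\beta}$. The contribution of this range to $I$ is therefore
\begin{equation}
O\big(z_j^\beta\ln(1/\epsilon)\big)\ .
\label{eq:smallz}
\end{equation}
Note that $z_j$ vanishes as a power of $\epsilon$.

\emph{Case $\beta<1$.} Here $\nu\to0$, and \Eq{eq:smallz} tends to zero. For $z\ge z_j$ we have $h\ge c\min(z,1)^{1-\beta}$. Dominated convergence gives $I\to C(\beta)$, which is the first line of \Eq{eq:late}.

\emph{Case $\beta\ge1$.} Here $h_\infty\equiv h(\infty)$ is asymptotic to $\ln(1/z_j)$ for $\beta=1$, and to $z_j^{1-\beta}/(\beta-1)$ for $\beta>1$. In both cases $\nu=o(h_\infty)$, and \Eq{eq:smallz} is $o(1/h_\infty)$. For $z_j\le z\le\sqrt{z_j}$ we have $h\ge h(z_j)\ge c\,h_\infty/\ln(1/z_j)$, so this range also contributes $o(1/h_\infty)$. For $z\ge\sqrt{z_j}$ we have $h\ge[1/2-o(1)]h_\infty$, and $h(z)/h_\infty\to1$ at each fixed $z$. Dominated convergence gives $h_\infty I\to1$. Using $x_d^p=p/u$ and \Eq{eq:x12}, the quantity $\epsilon x_d^q/h_\infty$ reduces to the last two lines of \Eq{eq:late}. This completes the proof of \Eq{eq:yield}.

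\subsection{Bounds on the constant}

The lower bound in \Eq{eq:C} follows as in \Eq{eq:Jensen}, from $\int_0^\infty e^{-2v}v^{-\beta}dv=2^{\beta-1}\varGamma[1-\beta]$. For the upper bound, apply Jensen's inequality with the probability measure $(1-\beta)r^{-\beta}dr$ on $[0,1]$:
\begin{equation}
e^z\int_0^ze^{-v}v^{-\beta}dv=z^{1-\beta}\int_0^1e^{z(1-r)}r^{-\beta}dr\ \ge\ \frac{z^{1-\beta}}{1-\beta}\,e^{z/(2-\beta)}\ .
\end{equation}
Integrating the reciprocal over $z$ gives the stated bound.

\section{Minimization over Histories}
\label{app:opt}

\subsection{Reduction to a power law}

Given $H\in\mathcal H_n$ and $x_1$, let $\bar H=(\Gamma/u)\,x^{-p}$ be the power law that agrees with $H$ at $x_1$. Since $x^pH$ is non-decreasing,
\begin{equation}
H\le\bar H\quad(x\le x_1)\ ,\qquad\qquad H\ge\bar H\quad(x\ge x_1)\ .
\end{equation}
The first inequality gives $D\ge u\,\xi$ before $x_1$. The second gives $x^p\ge x_1^p+p\,\Gamma\theta/u$ at a time $\theta$ after $t_1$, so that $W(t_1+\theta)$ is no larger than it is for $\bar H$. Replacing $H$ by $\bar H$ therefore increases neither term of \Eq{eq:lower}, and
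\begin{equation}
\Yinf\ge E(u)+\bar\Phi(u)\ ,\qquad E(u)=\int_0^{x_1}\big(1-e^{-u\xi}\big)|d\Yeq|\ .
\label{eq:pivot}
\end{equation}
Here $\bar\Phi(u)$ is $\Phi(x_1,Y_1,\kappa_1\Gamma)$ evaluated on $\bar H$. The history now enters only through the number $u$. The function $E$ increases with $u$, and $\bar\Phi$ decreases with $u$.

\subsection{The sharp minimum}

Let $\ell=\ln(u_*/\epsilon)$, and choose $x_1=\ell-\sqrt\ell$ for every history. Fix $M$ with $M>1+1/b$ and $M^b>1+b$.

In the window $u_*/M\le u\le Mu_*$, the conditions \eqref{eq:limit} and \eqref{eq:x12} hold for $\bar H$. Appendix~\ref{app:asym} applies along any sequence in this window, and so gives uniformly
\begin{equation}
E=[1+o(1)]\,Au\ ,\qquad \bar\Phi=[1+o(1)]\,Q\,u^{-b}\ .
\end{equation}
For $\beta\ge1$ we used that $x_f$ and $\ln(1/u)$ are both asymptotic to $\frac12\ln(1/\epsilon)$ there. The function $Au+Qu^{-b}$ has its minimum $Y_{\min}$ at $u_*$, where $Qu_*^{-b}=Au_*/b$.

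Outside the window we use monotonicity. For $u>Mu_*$ we have $E\ge[1+o(1)]MAu_*$. For $u<u_*/M$ we have $\bar\Phi\ge[1+o(1)]M^bAu_*/b$. Both eventually exceed $Y_{\min}$. Hence $\Yinf\ge[1-o(1)]Y_{\min}$ uniformly on $\mathcal H_n$.

Conversely, the histories \eqref{eq:family} and the pure power law belong to $\mathcal H_n$. With $u=u_*$ and $x_d/x_r\to0$, \Eq{eq:yield} gives $\Yinf=[1+o(1)]Y_{\min}$. This proves \Eq{eq:min}. Since $(x_d/x_r)^{n/2}=pH_{\rm rad}(x_d)/\Gamma$, it also proves the attainment condition stated there.

\subsection{Explicit limits}

The inequality $1-e^{-v}\ge v/(1+v)$ gives $E\ge A_1u/(1+u\xi_1)$. Under \Eq{eq:sigmax} we have $W\le W_0(x_1^p+p\,\Gamma\theta/u)^{-\beta}$ after $t_1$. Inserting this in \Eq{eq:Jensen} gives \Eq{eq:master}. The first bound in \Eq{eq:J} follows by dropping $x_1^p$. The second follows from the standard inequality $\int_0^\infty e^{-z}dz/(z+v)<\ln(1+1/v)$ for $v>0$~\cite{AS}.

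Suppose now that $\Yinf\le\Yobs<Y_1$, and let $F=A_1u/(1+u\xi_1)$. Since $F<\Yobs$, we have $F=u\,(A_1-F\xi_1)\ge A'u$. Write $A'u=f\,\Yobs$, with $0<f<1$. The second term of \Eq{eq:master} is then at most $(1-f)\Yobs$, which implies
\begin{equation}
\epsilon\left(1-\frac{\Yobs}{Y_1}\right)\le(1-f)\,\Yobs\ J\!\left(\frac{f\,\Yobs}{A'}\right).
\end{equation}
For $\beta<1$ we use \Eq{eq:J} and $(1-f)f^\beta\le\beta^\beta/(1+\beta)^{1+\beta}$, and obtain \Eq{eq:lim1}. For $\beta=1$ the logarithm in \Eq{eq:J} is at most $L+\max\{0,\ln[1/(2f)]\}$. The inequalities $f(1-f)\le1/4$ and $f\ln[1/(2f)]\le1/(2e)<1/4$ then give \Eq{eq:lim2}.

We finally justify $A'=0.99\,A$. The function $\sqrt x\,e^xK_1[x]$ decreases, and $x/x_1\le e^{(x-x_1)/x_1}$. For $x_1>p+3/2$ these give
\begin{equation}
A-A_1\le\frac{y_0}{p}\int_{x_1}^\infty x^{p+2}K_1[x]\,dx\le\frac{y_0}{p}\ \frac{x_1^{p+2}K_1[x_1]}{1-(p+3/2)/x_1}\ .
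\end{equation}
With $K_1[15]=1.014\times10^{-7}$ and $3\le p\le4$, this is below $0.007\,A$. For $\Yobs\le Y_1/10$ we also have $\Yobs\,\xi_1<0.001\,A$.

\end{document}
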